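# Cyclic Quantum Annealing: Convergence and Exponential Saving in Finite-Dimensional Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-energy states of Ising spin glasses encode the solutions of many optimization problems. On a 5000-qubit processor, cyclic quantum annealing was estimated to reach such states in one seventh of the annealing time needed by repeated forward annealing. We prove that, for noiseless dynamics and suitably shaped cycles, the gain is exponential in the number of spins $N$. On any finite-dimensional lattice, for any bounded couplings and any initial string, cyclic annealing reaches any positive residual energy per spin in a number of cycles independent of $N$. This remains true when the cycle duration is capped at an arbitrarily small value. Under the same cap, forward annealing of a random spin glass needs $e^{\Omega(N)}$ repetitions to go below a positive residual energy per spin, whatever its schedule.

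## Introduction

Quantum annealers search for low-energy states of Ising Hamiltonians by means of quantum fluctuations [1]. The exact problem is NP-hard already on a three-dimensional lattice [2], and the duration of an anneal is limited in practice. One therefore repeats a non-adiabatic anneal many times and keeps the best outcome.

Cyclic annealing, proposed by Wang, Yeh and Kamenev [3], feeds the best outcome back into the device through a reference Hamiltonian [4]. Zhang, Boothby and Kamenev [5] ran it on 5627 qubits. They estimated that forward annealing would need seven times more annealing time to match it, a saving of 85 percent. Zhang and Kamenev [6] later reached residual energies of order $10^{-3}$ per spin and conjectured that there is no fundamental limit to this cooling.

The theory is less complete. Ref. [3] gives a scaling argument for a running time polynomial in $N$ in the Sherrington–Kirkpatrick model. For the same model, Smith *et al.* [7] use a Fokker–Planck description and numerics to argue that cycles of constant duration can lower the energy. Rigorous results show that monotonic quenches do not raise the mean energy [8], and that cycles without a reference field get stuck on thermal strings [9,10]. A reference field evades the latter obstruction [10], but this alone gives no rate of cooling.

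This leaves two questions: does the iteration always approach the ground-state energy with size-independent resources, and how large can its saving be? We answer both for finite-dimensional lattices. We prove that a suitable cycle removes an extensive mean energy from *every* string whose energy density exceeds that of the ground state. To our knowledge this is the first such guarantee. Together with a lower bound for forward annealing, it replaces the factor of seven by $e^{\Omega(N)}$ at large $N$. We keep the Hamiltonian and the acceptance rule of Ref. [5], use no classical local search, and choose only the shape of the cycles.

## Cyclic Quantum Annealing

The $N$ spins occupy cells of $\mathbb Z^d$, with at most $\nu$ spins per cell. Bonds join only spins whose cells are at $\ell_\infty$ distance at most 1, so each spin has at most $z=3^d\nu$ neighbors. This covers the cubic lattice. It also covers the Pegasus graph of Ref. [5], which is a slab of fixed thickness and has $d=2$ in this sense. The couplings on the bonds obey $|J_{ij}|\le1$.

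Let $E(s)$ be the energy of a string $s$ and $E_0$ the ground-state energy. We call $s$ *$\epsilon$-optimal* if $E(s)-E_0\le\epsilon N$. Given a reference string $r$, the device evolves unitarily under

$$H(t)=H_p+B_z(t)H_{\rm ref}+B_x(t)H_q,\tag{1}$$

$$H_p=\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z,\qquad H_{\rm ref}=-\sum_i r_i\sigma_i^z,\qquad H_q=-\sum_i\sigma_i^x .$$

*Step 1 – Initialize.* Prepare $|r\rangle$. The first reference is arbitrary.

*Step 2 – Run a cycle.* Take $(B_z,B_x)$ from $(0,0)$ back to $(0,0)$ through nonnegative values. The path is drawn independently each time from a fixed distribution.

*Step 3 – Measure and update.* Measure all spins in the $z$ basis. The outcome replaces $r$ if its energy is lower.

Each cycle thus uses one shot of the device.

## Performance

Throughout, $0<\epsilon\le1$ and $0<p\le1/2$. The proofs are in the Methods section.

**Theorem 1 (convergence).** *There is a distribution over cycles, depending only on $d,\nu,\epsilon$, with the following properties. Each cycle lasts at most $(2/\epsilon)^c$ and consists of one pulse $0\le B_x(t)\le\epsilon$ applied at a constant field $B_z\le z+1$. For every $N$, all couplings and every initial string, the reference is $\epsilon$-optimal with probability at least $1-p$ after*

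$$K=\Big\lceil \exp\!\big[c\,\epsilon^{-d}\log(2/\epsilon)\big]\,\log(1/p)\Big\rceil\tag{2}$$

*cycles. The constant $c$ depends only on $d$ and $\nu$.*

The total annealing time is therefore independent of $N$, with no assumption on spectral gaps or on the disorder. With more elaborate paths, the duration of a cycle need not grow with the accuracy either.

**Theorem 2 (short cycles).** *Let $\tau>0$. There are a number $K_0$ and a finite list of cycles, each of duration at most $\tau$ and with $B_x\le1$, all depending only on $d,\nu,\epsilon,\tau$, with the following property. If cycles are drawn uniformly from the list, then for every $N$, all couplings and every initial string, the reference is $\epsilon$-optimal with probability at least $1-p$ after $K_0\lceil\log_2(1/p)\rceil$ cycles.*

For the comparison we use *random spin glasses*. The bond graph is $\mathbb Z^d$-periodic with $\nu$ spins per cell, is restricted to a cube, and joins some spin to its own translate by one cell along the first axis. The couplings are independent, with a common symmetric law on $[-1,1]$ that is not concentrated at 0. The cubic and periodic Pegasus lattices qualify. So do all the coupling distributions of Ref. [5], after rescaling.

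A *forward shot* starts with all spins in the same one-qubit state, evolves under

$$B_p(t)H_p+\mathbf B(t)\cdot\sum_i\boldsymbol\sigma_i,\qquad |B_p(t)|\le1,\tag{3}$$

and ends with a $z$ measurement. The uniform field $\mathbf B(t)$ may have any strength and direction. Ordinary forward annealing, with any schedule, is a special case.

**Theorem 3 (forward annealing).** *For every random spin-glass ensemble and every $\tau>0$ there are $\epsilon_\tau,c_\tau>0$ such that the following holds for large $N$. With probability at least $1-e^{-c_\tau N}$ over the couplings, every forward shot of duration at most $\tau$ returns an $\epsilon_\tau$-optimal string with probability at most $e^{-c_\tau N}$.*

The bound holds for all schedules at once, so they may be tuned to the instance and to earlier outcomes.

As in Ref. [5], we now fix the duration $\tau$ of a shot and count repetitions. Take any target $\epsilon\le\epsilon_\tau$ and ask for success probability $1/2$. Cyclic annealing needs at most $K_0$ shots. By a union bound, forward annealing needs at least $e^{c_\tau N}/2$. On all but an exponentially small fraction of instances, therefore,

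$$\frac{\text{annealing time, cyclic}}{\text{annealing time, forward}}\le 2K_0\,e^{-c_\tau N}.\tag{4}$$

## Phase Diagram

For a set $C$ of spins, let $|C\rangle$ be the reference with $C$ flipped, and let $\Delta(C)$ be its energy minus $E(r)$. Then $|\Delta(C)|\le2z|C|$, and $\Delta$ is additive over disjoint sets with no bond between them. At the point $(B_z,B_x)=(b,0)$ the flip costs

$$\Delta_b(C)=\Delta(C)+2b|C|.\tag{5}$$

Each set thus has a resonance on the $B_z$ axis, at $b=-\Delta(C)/(2|C|)$. The largest of these fields is the first-order transition of Refs. [3,5]. As observed in Ref. [3], only flips that lower the energy are resonant at $b>0$.

In the Sherrington–Kirkpatrick model the relevant flips were argued to involve order $N$ spins, which motivated cycling through a many-body localization transition [3]. In finite dimensions, a string that is not $\epsilon$-optimal has a positive density of improving sets of size $O(\epsilon^{-d})$. These can be flipped at a finite order of perturbation theory, so the cycles of Theorem 1 stay close to the $B_z$ axis.

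Two difficulties remain. Heating can occur at lower order than the desired flips, and the different orders in which the spins of a set are flipped can interfere destructively. We remove the first with a band-limited pulse. We remove the second by finding, inside each improving set, a subset for which all these contributions have the same phase.

A short cycle cannot resolve the resonances. For Theorem 2 we use $B_z$ to control the phase of the drive, and synthesize an operator that selects the improving flips.

## Discussion

For noiseless dynamics, Theorems 1 and 2 show that the residual energy per spin of cyclic annealing has no positive floor, as anticipated in Ref. [6]. No floor appears even at a fixed cycle duration. Theorem 3 allows strong longitudinal fields and covers cycles whose reference is frozen at the all-up string. The saving in Eq. (4) therefore requires the update of the reference.

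The results are asymptotic and do not predict the saving on present hardware. The constants are very large, noise is absent, and our paths differ from the triangle of Ref. [5]. Theorem 2 gives no explicit bound on $K_0$, and its $B_z$ pulses are strong, although independent of $N$.

Equation (4) concerns shots of bounded duration without postprocessing. It says nothing about a single forward anneal as long as all the cycles together. Nor is it a speedup over classical computation, where cutting the lattice into boxes already gives an approximation scheme [11,12]. A bound polynomial in $1/\epsilon$ is not expected in Eq. (2) for the cubic lattice, since $\epsilon<1/N$ would solve the NP-hard problem of Ref. [2].

It remains open whether Theorem 2 holds with $B_z$ bounded independently of $\epsilon$, and whether similar guarantees hold in mean-field models.

## Methods

Write $n_i=(1-r_i\sigma_i^z)/2$, and let $F$ be the set of spins found flipped after a cycle. For Theorems 1 and 2 it suffices to prove

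$$\mathbb E\min\{\Delta(F),0\}\le-\gamma N\tag{6}$$

for every reference that is not $\epsilon$-optimal, with $\gamma>0$ independent of $N$, $J$ and $r$.

Indeed, let $p_t$ be the probability that the reference is not $\epsilon$-optimal after $t$ cycles. It does not increase with $t$. The total energy decrease is at most $zN$, so $z\ge\gamma\sum_{t<K}p_t\ge\gamma Kp_K$. Hence $\lceil2z/\gamma\rceil$ cycles succeed with probability at least $1/2$ from any start, and $\lceil\log_2(1/p)\rceil$ such blocks suffice.

### Two locality estimates

Put $L=\lceil4dz/\epsilon\rceil$ and $k=\nu L^d$, so that $k\ge12/\epsilon$. The first lemma uses the shifting technique of Ref. [11].

**Lemma 1.** *If $r$ is not $\epsilon$-optimal, there are at least $\epsilon N/(8zk)$ disjoint nonempty sets $G$ with $|G|\le k$ and $\Delta(G)\le-\epsilon|G|/4$.*

*Proof.* A randomly shifted tiling by cubes of side $L$ cuts each bond with probability at most $d/L$. Some tiling therefore cuts at most $dzN/(2L)$ bonds. Use it to split the set where $r$ differs from a ground state into pieces $G$. Each cut bond changes $\sum_G\Delta(G)$ from $E_0-E(r)$ by at most 4, so

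$$\sum_G\Delta(G)\le-\epsilon N+2dzN/L\le-\epsilon N/2 .$$

Pieces with $\Delta(G)>-\epsilon|G|/4$ contribute at least $-\epsilon N/4$ in total. The others contribute at most $-\epsilon N/4$ in total, and at least $-2zk$ each. ∎

**Lemma 2.** *Let $U$ be generated by $\sum_iV_i(t)$, where $V_i$ acts on spin $i$ and its neighbors, $\|V_i(t)\|\le v(t)$ and $\int v\,dt\le\lambda$. Let $O$ act on at most $q$ spins, with $\|O\|\le1$. Put $\Lambda=2(z+1)(q+z)$ and suppose $\Lambda\lambda\le1/2$.*

*(a) The terms of order greater than $M$ in the Dyson series of $U^\dagger OU$ have total norm at most $2(\Lambda\lambda)^{M+1}$.*

*(b) If $V_i'$ obey the same conditions and $\int\max_i\|V_i-V_i'\|\,dt\le\eta\lambda$, the two evolved operators differ in norm by at most $2\eta$.*

*Proof.* After $j$ commutators, each term acts on at most $q+jz$ spins. It fails to commute with at most $(z+1)(q+jz)\le(j+1)\Lambda/2$ of the $V_i$. Each commutator contributes a factor $2v(t)$, and time ordering contributes $1/m!$ at order $m$. The term of order $m$ thus has norm at most $(\Lambda\lambda)^m$, which gives (a). Replacing $V$ by $V'$ one factor at a time bounds its change by $m\eta(\Lambda\lambda)^m$, which gives (b). ∎

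### Proof of Theorem 1

*The cycle.* Set

$$M=4k,\qquad w=\frac{\epsilon}{200k},\qquad f(t)=f_0\left[\frac{\sin(wt/M)}{wt/M}\right]^M,$$

with $f_0$ fixed by $\int f\,dt=1$. Let $\lambda_0=k^{-c_1}$, where $c_1$ is chosen below, and let $T=2M/(w\lambda_0^2)$. Draw $b$ uniformly from $[\epsilon/32,z+1]$ and, independently, $\lambda$ uniformly from $[0,\lambda_0]$. The path is as follows.

| time | $(B_z,B_x)$ |
|---|---|
| $-T/2-1$ to $-T/2$ | $(0,0)\to(b,0)$ |
| $-T/2<t<T/2$ | $(b,\lambda f(t))$ |
| $T/2$ to $T/2+1$ | $(b,0)\to(0,0)$ |

We have $f(t)=f_0\,\mathbb E e^{-i\xi t}$, where $\xi$ is a sum of $M$ independent variables uniform on $[-w/M,w/M]$. Hence $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ is nonnegative, vanishes for $|\omega|\ge w$, and has integral $2\pi f_0$. From $\hat f\le1$ and $\int(\sin x/x)^2dx=\pi$ we get

$$\frac{w}{\pi M}\le f_0\le\frac w\pi .$$

It follows that $\int_{|t|>T/2}f\,dt\le\lambda_0^{2M-2}\le\lambda_0^{M+1}$.

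Work in the interaction picture of $H_p+bH_{\rm ref}$, where $\sigma_i^x(t)$ acts only on $i$ and its neighbors. Let $O$ be a diagonal projector on at most $q=\nu(2M^2+1)^d$ spins. Let $P_O(\lambda)$ be the degree-$M$ Taylor polynomial of its final expectation for the *untruncated* pulse. Take $c_1$ large enough that $\Lambda\lambda_0\le1/2$. By Lemma 2, the expectation after the actual cycle obeys

$$|\langle O\rangle-P_O(\lambda)|\le\mathcal E,\qquad \mathcal E=4(\Lambda\lambda_0)^{M+1}.\tag{7}$$

For the untruncated pulse, the order-$m$ amplitude of $|C\rangle$ is $(i\lambda)^m$ times a sum, over sequences of $m$ flips, of the integrals

$$I=\int_{t_1<\dots<t_m}\ \prod_{j=1}^m f(t_j)\,e^{i(e_j-e_{j-1})t_j}\,dt_j .\tag{8}$$

Here $e_j$ is the value of $\Delta_b$ after $j$ flips, so $e_0=0$ and $e_m=\Delta_b(C)$.

Fix the time differences and integrate over the common shift. This gives the Fourier transform, at frequency $e_m$, of a product of $m$ translates of $f$. That transform is supported in $[-mw,mw]$. Hence

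$$I=0\quad\text{if}\quad|\Delta_b(C)|>mw .\tag{9}$$

*Absence of heating.* Link two flipped spins if their graph distance is at most $M$, and call the resulting components of $F$ *groups*. A group $C$ is *bad* if $|C|>M$ or $\Delta(C)>-b|C|$. Let $O_i$ indicate that spin $i$ belongs to a bad group. No bond joins different groups, and $2z+b\le4z$, so

$$\Delta(F)\le-b|F|+4z\sum_iO_i .\tag{10}$$

The event $O_i$ is determined by the spins within graph distance $M^2$ of $i$, so Eq. (7) applies. We claim that $P_{O_i}=0$.

Give each spin $j$ its own drive strength $\lambda_j$. A monomial of degree at most $M$ involves a set $D$ of at most $M$ spins, and its coefficient can be computed with only $D$ driven. The other spins are then frozen, so the bond-connected components $D_\alpha$ of $D$ evolve independently. The amplitude of an outcome $F$ is the product of the amplitudes of the sets $F_\alpha=F\cap D_\alpha$.

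Each nonempty $F_\alpha$ lies within one group, and $|F|\le M$. If a group is bad, additivity gives a nonempty $F_\alpha$ with $\Delta(F_\alpha)>-b|F_\alpha|$. Then

$$\Delta_b(F_\alpha)>b\ge\epsilon/32>Mw .$$

By Eq. (9), its amplitude vanishes through order $M$. This proves the claim, and so $\langle O_i\rangle\le\mathcal E$.

*Absence of cancellation.* Put $\rho(D)=-\Delta(D)/|D|$ and $\mu=\epsilon/(8k)$. In each set $G$ of Lemma 1, choose a nonempty subset $C$ that maximizes $\rho(C)-\mu|C|$. Then $\epsilon/8\le\rho(C)\le2z$, and $\rho(D)\le\rho(C)-\mu$ for every nonempty proper subset $D$ of $C$.

Let $m=|C|$ and $b_C=\rho(C)/2$. The window $|b-b_C|\le w/2$ lies within the range of $b$. In this window, every such $D$ obeys

$$\Delta_b(D)=|D|\,[2b-\rho(D)]\ge|D|(\mu-w)>|D|\,w .\tag{11}$$

The leading amplitude of $|C\rangle$ is $(i\lambda)^ma$, where $a$ is the sum of Eq. (8) over the $m!$ orderings of $C$. To evaluate Eq. (8), write $f(t_j)=f_0\mathbb Ee^{-i\xi_jt_j}$ for $j<m$, with independent $\xi_j$, and put $\Xi_j=\xi_1+\dots+\xi_j$. Integrate over $t_m$ and over the positive differences $t_{j+1}-t_j$, with an exponential damping of the differences that is then sent to zero. The result is

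$$I=f_0^{m-1}\,\mathbb E\left[\hat f(e_m-\Xi_{m-1})\prod_{j=1}^{m-1}\frac1{i(e_j-\Xi_j)}\right].\tag{12}$$

Since $|\Xi_j|\le jw$, Eq. (11) gives $0<\mu-2w\le e_j-\Xi_j\le5zk$. This justifies removing the damping. It also shows that all contributions to $a$ have the same phase.

Now $e_m=2m(b-b_C)$. As a function of $b$, $\hat f(e_m-\Xi_{m-1})$ is supported in the window and has integral $\pi f_0/m$. Thus $\int|a|\,db\ge f_0^m(5zk)^{1-m}$. The range of $b$ is shorter than $5zk$, so Jensen's inequality gives

$$\mathbb E_b|a|^2\ge\left(\frac{f_0}{5zk}\right)^{2k}.\tag{13}$$

*Higher orders.* Let $\Pi_C=\prod_{i\in C}n_i$. The coefficient of $\lambda^{2m}$ in $P_{\Pi_C}$ is $|a|^2$.

Every coefficient of a polynomial $P$ of degree at most $M$ is bounded in modulus by $32^M\int_0^1|P|$. To see this, expand $P$ in shifted Legendre polynomials. The $n$th expansion coefficient is at most $(2n+1)\int_0^1|P|$, the coefficients of the $n$th polynomial are at most $8^n$, and $(M+1)^2\le4^M$.

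Since $\langle\Pi_C\rangle\ge0$, Eq. (7) implies $\langle\Pi_C\rangle\ge|P_{\Pi_C}(\lambda)|-\mathcal E$. Averaging over $\lambda$ and $b$ gives

$$\mathbb E\langle\Pi_C\rangle\ge32^{-M}\left(\frac{\lambda_0f_0}{5zk}\right)^{2k}-\mathcal E .$$

The chosen sets are disjoint, so $|F|\ge\sum_C\Pi_C$. Equation (10) and Lemma 1 now yield

$$\frac{\mathbb E\Delta(F)}N\le-\frac{\epsilon^2\,32^{-M}}{256zk}\left(\frac{\lambda_0f_0}{5zk}\right)^{2k}+5z\mathcal E\le-k^{-c_2k}\lambda_0^{2k}+k^{c_3k}\lambda_0^{4k}.$$

The constants $c_2,c_3$ depend only on $d$ and $\nu$, because $1/\epsilon$, $1/f_0$ and $\Lambda$ are bounded by fixed powers of $k$. Taking also $2c_1\ge c_2+c_3+1$ proves Eq. (6) with $\gamma=k^{-O(k)}$ and $T=k^{O(1)}$. Since $k=O(\epsilon^{-d})$, the theorem follows. ∎

### Proof of Theorem 2

Let $S=\sum_in_i\sigma_i^x$, which flips one spin away from the reference. A *monomial* will mean a nested commutator of $H_p$ and $S$ that contains at least one $S$, including $S$ itself. By locality, any fixed nested commutator of $H_p,S,S^\dagger$ has norm $O(N)$, uniformly in $J$ and $r$.

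*Some monomial lowers the energy.* Let $G$ be a set from Lemma 1. We claim that there are a monomial $A$ and a set $D\subseteq G$ with $\Delta(D)<0$ and $\langle D|A|r\rangle\ne0$. Since $S$ only adds flips, these matrix elements can be computed in the span of the states $|D\rangle$ with $D\subseteq G$. We work in that space.

The linear span $\mathfrak n$ of the monomials is closed under commutators and under the diagonalizable map $\mathrm{ad}H_p=[H_p,\cdot\,]$. It is therefore spanned by operators $X$ of definite frequency, $[H_p,X]=\omega X$. If the claim fails, every such $X\in\mathfrak n$ with $\omega<0$ annihilates $|r\rangle$.

Then every product of such operators with negative total frequency annihilates $|r\rangle$. This follows by induction on the number of factors, as in Poincaré–Birkhoff–Witt reordering. Some factor has negative frequency, and we move it to the right end, where it gives zero. Each commutator produced on the way leaves a shorter product with the same total frequency.

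Expanding $S$ in frequencies now shows that $S^{|G|}|r\rangle$ has no component with $\Delta<0$. But $S^{|G|}|r\rangle=|G|!\,|G\rangle$ and $\Delta(G)<0$. This proves the claim.

For $|G|=n$, the matrix elements depend continuously on the $2^n$ numbers $\Delta(D)$ and on nothing else. The claim holds throughout the compact set defined by $\Delta(\emptyset)=0$, $|\Delta(D)|\le2zk$ and $\Delta(G)\le-\epsilon/4$. Take a finite subcover for each $n\le k$. This gives a list of $\ell$ monomials and a number $c_0>0$, depending only on $d,\nu,\epsilon$, such that for every $G$ some listed $A$ and some $D\subseteq G$ obey

$$\Delta(D)\le-c_0,\qquad|\langle D|A|r\rangle|\ge c_0 .\tag{14}$$

*Filtering.* If $r$ is not $\epsilon$-optimal, one listed $A$ satisfies Eq. (14) in at least $\epsilon N/(8zk\ell)$ of the disjoint sets. This monomial flips at most $k$ spins. Since $A^\dagger|r\rangle=0$, we also have $\|A|r\rangle\|^2=\langle r|[A^\dagger,A]|r\rangle\le c_4N$, with $c_4$ depending only on $d,\nu,\epsilon$.

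By the Weierstrass theorem, for any $\kappa>0$ there is a real polynomial $P$ with $|P|\ge1$ on $[-2zk,-c_0]$ and $|P|\le\kappa$ on $[0,2zk]$. Set $W=P(\mathrm{ad}H_p)A$. Then $\langle D|W|r\rangle=P(\Delta(D))\langle D|A|r\rangle$, and

$$Q:=\sum_D|\langle D|W|r\rangle|^2\Delta(D)\le-\frac{c_0^3\epsilon N}{8zk\ell}+2zk\kappa^2c_4N\le-c_5N\tag{15}$$

for some $c_5>0$, once $\kappa$ is fixed small enough. It remains to build, for each of the $\ell$ operators $W$, a short cycle whose leading energy change is proportional to $Q$.

*Synthesis.* In the frame rotating with $B_zH_{\rm ref}$, Eq. (1) becomes

$$H_p+gS+\bar gS^\dagger,\qquad g(t)=-B_x(t)\exp\Big(2i\int_0^tB_z\,dt'\Big).$$

We first allow any piecewise constant $g$ with $|g|\le1$. The difficulty is that $H_p$ cannot be run backward. We use Sussmann's symmetrization argument [13], which resembles phase cycling in multiple-quantum NMR [14].

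Treat $H_p,S,S^\dagger$ as free letters. Write $W=\sum_{j=1}^mW_j$, where $W_j$ consists of words of length $j$. Discard all words longer than $M$, where now $M=2m$. The exponentials of anti-Hermitian Lie polynomials then form a finite-dimensional nilpotent Lie group, which does not depend on $N$, $J$ or $r$. Its Lie algebra is generated by the elements $-i(H_p+gS+\bar gS^\dagger)$ with $|g|\le1$.

Krener's theorem [15] states that if a family of smooth vector fields and its brackets span every tangent space, then the set reachable by piecewise constant forward motions within any given positive time has nonempty interior. Let $u$ be an interior point of the set reachable from the identity within time 1.

Let $\theta$ be the automorphism that fixes $H_p$, multiplies $S$ by $e^{2\pi i/(M+1)}$, and multiplies $S^\dagger$ by the conjugate phase. It preserves reachability. The product

$$\Phi(u)=u\,\theta(u)\cdots\theta^M(u)$$

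is again an interior reachable point, with the time bound multiplied by $M+1$.

If $\log u$ is $\theta$-invariant in lengths below $j$, then $\log\Phi(u)$ is invariant through length $j$. Indeed, by the Baker–Campbell–Hausdorff formula, the common terms of length below $j$ simply add, and the terms of length $j$ are summed over their $\theta$-orbit.

Hence $u_*=\Phi^M(u)$ is $\theta$-invariant and is interior to the set reachable within time $T_0=(M+1)^M$. Each of its words has equally many letters $S$ and $S^\dagger$, and so maps $|r\rangle$ to a multiple of itself.

Because $u_*$ is interior, there is $\delta>0$ such that

$$\exp\Big[\delta\sum_j\lambda^{m-j}(W_j-W_j^\dagger)\Big]\,u_*$$

is reachable within time $T_0$ for every $\lambda\in(0,1]$. Run a control that reaches this point, with all durations multiplied by $\lambda$. This multiplies each word of length $j$ by $\lambda^j$. Through length $M$, the evolution operator is therefore $e^Y\tilde u_*$, where $Y=\delta\lambda^m(W-W^\dagger)$ and $\tilde u_*$ is the rescaled $u_*$.

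Expand the final expectation of $H'=H_p-E(r)$ by word length, which is the Dyson order. Apply Lemma 2(a) to each bond, sharing each bond term equally between its ends so that $v(t)=z$. For small $\lambda$, the lengths above $M$ contribute $O(N\lambda^{2m+1})$, uniformly in the control.

Through length $M$, the factor $\tilde u_*$ drops out. It acts on $|r\rangle$ as a scalar, and $\tilde u_*^\dagger\tilde u_*=1$ to this length. What remains is the corresponding part of $\langle r|e^{-Y}H'e^Y|r\rangle$, which we sort by powers of $Y$:

- The terms of order zero and one vanish, since $H'|r\rangle=0$.
- The second-order term has length at most $2m$ and is kept in full. It equals $\langle r|Y^\dagger H'Y|r\rangle=\delta^2\lambda^{2m}Q$.
- The rest are finitely many nested commutators, of total size $O(N\lambda^{3m})$.

Thus

$$\mathbb E\Delta(F)=\delta^2\lambda^{2m}Q+O(N\lambda^{2m+1}),\tag{16}$$

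uniformly in $N$, $J$ and $r$. Fix $\lambda\le\tau/T_0$ so small that the remainder is at most $c_5\delta^2\lambda^{2m}N/4$.

Finally, we realize the phases of $g$. At the start of each constant piece, keep $B_x=0$ briefly and set the phase with a nonnegative $B_z$ pulse. By Lemma 2(b), these intervals can be made short enough, independently of $N$, to change the mean energy by at most another $c_5\delta^2\lambda^{2m}N/4$.

We obtain $\ell$ cycles. For each reference that is not $\epsilon$-optimal, Eqs. (15) and (16) show that one of them has $\mathbb E\Delta(F)\le-\gamma'N$, with a fixed $\gamma'>0$. The others contribute nonpositively to Eq. (6), which therefore holds with $\gamma=\gamma'/\ell$. ∎

### Proof of Theorem 3

We first bound the mean energy by a locality argument in the spirit of Refs. [16,17]. We then prove exponential concentration by combining the methods of Refs. [18,19]. The symbols $\ell$ and $L$ are defined anew here.

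*A floor for the mean energy.* In the frame rotating with $\mathbf B(t)$, Eq. (3) is a sum of bond terms of norm at most 1. The Lieb–Robinson bound [20] therefore gives an integer $\ell$, depending only on $d,\nu,\tau$, with the following property. The evolved operator $\sigma_i^z$ is within $1/8$ in norm of the operator $Z_i$ obtained by evolving only the cells within distance $\ell$ of $i$.

Put $R=2\ell+1$ and $\chi_i=(-1)^{\lfloor x_i/R\rfloor}$, where $x_i$ is the first coordinate of the cell of $i$. Choose $J_0>0$ in the support of the coupling law and a small $0<\eta\le J_0/2$. Tile the lattice with cubes of side $L$, discarding incomplete ones. Call a cube *striped* if

$$|J_{ij}+J_0\chi_i\chi_j|\le\eta$$

on all its internal bonds. Cubes are striped independently, with a probability bounded below independently of $N$. By the Chernoff bound there is $\alpha>0$ such that, except with probability $e^{-\Omega(N)}$, at least $\alpha N$ cubes are striped. Fix such couplings.

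Let $j$ be the translate of $i$ by $R$ cells along the first axis, with both $\ell$-neighborhoods inside a striped cube. The neighborhoods are disjoint, and their corresponding couplings differ by at most $2\eta$. For $\eta$ small enough in terms of $d,\nu,\tau$, this gives $|\langle Z_i\rangle-\langle Z_j\rangle|\le1$ for every forward shot. Since the initial state is a product state, the final state obeys

$$\langle\sigma_i^z\sigma_j^z\rangle\ge\langle Z_i\rangle\langle Z_j\rangle-\tfrac14\ge-\tfrac12 .$$

The outcome therefore has $s_i=s_j$ with probability at least $1/4$. But $\chi_i=-\chi_j$. On this event, every path from $i$ to $j$ contains a *violated* bond $(a,a')$, meaning $s_as_{a'}\ne\chi_a\chi_{a'}$.

For large $L$, each striped cube contains at least $L^d/(2R)$ bond-disjoint straight paths joining such pairs. Replace $s$ by $\chi$ in all striped cubes. This gains at least $J_0$ per violated internal bond, and loses at most 2 per bond leaving a striped cube. The mean gain per cube is at least

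$$\frac{J_0L^d}{8R}-4d\nu zL^{d-1},$$

and we fix $L$ so that this exceeds 1. Every forward shot then obeys

$$\mathbb E[E(s)-E_0]\ge\alpha N .\tag{17}$$

*Concentration.* Set $\epsilon_\tau=\alpha/4$. Let $\mathcal A$ be the set of $\epsilon_\tau$-optimal strings and $\mathcal B$ the set with $E(s)-E_0\ge\alpha N/2$. Equation (17) and $E(s)-E_0\le zN$ give $\Pr(\mathcal B)\ge\alpha/(2z)$. The two sets are at Hamming distance at least $\alpha N/(8z)$.

Say that an operator has *weight* $q$ if it is a sum of terms that each act on at most $q$ spins. Put $n=\lceil32z\tau\rceil$ and $q=\lfloor2^{-n}\alpha N/(9z)\rfloor$.

The AND of $N$ bits can be approximated within $\zeta\in[2^{-N},1/3]$ by a polynomial of degree $O(\sqrt{N\log(1/\zeta)})$ [21]. Substitute the one-qubit projectors onto the initial state for the bits. This shows that the initial density matrix is within $e^{-\Omega(N)}$, in operator norm, of an operator of weight $q$.

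If $\Gamma$ has weight $q$, then $e^{itH_p}\Gamma e^{-itH_p}$ contains only frequencies of modulus at most $2zq$. Bernstein's inequality for band-limited functions gives

$$\|[H_p,\Gamma]\|\le2zq\|\Gamma\|,$$

and the commutator has weight $q+1$. Both facts survive one-qubit rotations, so they hold for the Hamiltonian in the rotating frame. Over a time $t\le1/(32z)$, the Dyson term of order $m$ has weight $q+m$ and norm at most

$$(2zt)^m\binom{q+m-1}{m}\|\Gamma\|\le2^q8^{-m}\|\Gamma\| .$$

Keeping the terms with $m\le q$ doubles the weight and makes an error of at most $4^{-q}\|\Gamma\|$.

After $n$ such steps, the final density matrix $|\psi\rangle\langle\psi|$ is within $e^{-\Omega(N)}$ of an operator of weight $2^nq<\alpha N/(8z)$. That operator has no matrix elements between $\mathcal A$ and $\mathcal B$. With $\Pi_{\mathcal A}$ and $\Pi_{\mathcal B}$ the projectors onto these sets,

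$$\sqrt{\Pr(\mathcal A)\Pr(\mathcal B)}=\big\|\Pi_{\mathcal A}|\psi\rangle\langle\psi|\Pi_{\mathcal B}\big\|\le e^{-\Omega(N)}.$$

Since $\Pr(\mathcal B)\ge\alpha/(2z)$, we conclude that $\Pr(\mathcal A)\le e^{-c_\tau N}$ for large $N$, uniformly over forward shots. ∎
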